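# Spinor Construction for Quantum Affine Algebras at Arbitrary Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding expressed the universal Casimir operator of $U_q(\widehat{\mathfrak{sl}}(n))$, at level one and in the vector representation, as a product of two intertwiners. We prove such a formula for every untwisted quantum affine algebra, every level $k>0$, and every simple finite dimensional module whose spectral parameters differ in modulus by a factor less than $|q|^{-2k}$. On integrable modules we determine the number of intertwiners and the coefficients. For Kirillov–Reshetikhin modules the condition is also necessary. As a consequence we obtain, in all types, the positivity and truncation of quantum dimensions conjectured by Kirillov and by Kuniba, Nakanishi and Suzuki.

## I. Introduction

In a spinor representation of an affine Lie algebra the currents are quadratic in fermions [F]. Ding [D1] deformed this construction by regarding the fermions as intertwiners in the sense of Frenkel and Reshetikhin [FR]. The matrix of currents becomes the universal Casimir operator $\mathfrak L(z)$, a product of two $L$-operators. Theorem 4.1 of [D1] concerns $U_q(\widehat{\mathfrak{sl}}(n))$ with $n>2$ and $|q|<1$, at level one and in the vector representation. It says that $\mathfrak L(z)$ is a constant multiple of a product of two intertwiners whose spectral parameters differ by $q^2$. The proof rests on the explicit correlation functions of Date and Okado [DO]. Orthogonal algebras were treated in [D2].

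The inversion relations of the Kyoto school and Miki's formulas for the $L$-operators [M] are closely related identities. They have been derived for particular algebras and modules, for instance at level one [DFJMN], [DO] and for $\widehat{\mathfrak{sl}}(2)$ at higher level [I]. For general algebras, Date, Jimbo and Okado [DJO] described the intertwiners at $q=0$. Kazhdan and Soibelman [KS] studied the fusion of category $\mathcal O$ with finite dimensional modules. Chari and Greenstein [CG] filtered the tensor product of an integrable module and a loop module by highest weight modules, and identified the factors for the natural representation in classical types.

In this paper we carry out the spinor construction for every untwisted algebra and every level $k>0$. The finite dimensional module $V$ is only required to have *width* less than $2k$ (Definition 2.1). This holds for all fundamental modules at all levels, and for any simple module once $k$ is large. The other module may be any finitely generated module in category $\mathcal O$ with real weights. On an integrable module $L(\lambda)$ the formula reads
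$$\mathfrak L(z)=\sum_\mu\ \sum_{a,b=1}^{\mathsf N_\lambda^\mu(V)}(G_\mu^{-1})_{ab}\,\Phi^\mu_a(z)\,\Phi^{*\mu}_b(q^{2k}z).$$
Here $\mathsf N_\lambda^\mu(V)$ is the Verlinde fusion coefficient, $G_\mu$ is the Gram matrix of the intertwiners, and all products converge absolutely for $0<|q|<1$. For the Kirillov–Reshetikhin module $W^{(i)}_s$ such a formula exists if and only if $s\le t_ik$, where $t_i=2/(\alpha_i,\alpha_i)$. So the bound $2k$ is optimal in every type and at every positive integer level.

Since $\mathsf N_\lambda^\mu(V)$ turns out to be a dimension, it is nonnegative. From this we deduce that the quantum dimensions of the Kirillov–Reshetikhin modules form a positive solution of the level $k$ restricted $Q$-system, as conjectured in [Ki], [KNS]. Lee [Le] proved this for classical types. Gleitz [G] treated type $E$, leaving positivity open at some nodes of $E_7$ and $E_8$. Our proof is uniform in the type.

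The method uses no explicit correlation function. The quantum Casimir element does not act on $L\otimes V[z,z^{-1}]$, but it acts on sequences of matrix coefficients as a compact operator. Its spectral projections are products of intertwiners. The known location of the poles of the $R$-matrix [FM] implies that these projections add up to the identity.

Section 1 fixes the notation, and Section 2 contains the convergence estimates. The spinor construction is given in Section 3 and made explicit for integrable modules in Section 4. Section 5 is devoted to Kirillov–Reshetikhin modules.

## 1. Universal Casimir Operators and Intertwiners

Let $\mathfrak g$ be a simple Lie algebra with dual Coxeter number $h$. Let $\alpha_0,\dots,\alpha_\ell$ be the simple roots of the untwisted affine algebra, $Q_+$ their nonnegative integer span, $\delta$ the null root and $\rho$ the affine Weyl vector. The coefficient of $\alpha_0$ in $\beta\in Q_+$ is denoted $\deg\beta$. We normalize $(\alpha_0,\alpha_0)=2$, so that $t_i=2/(\alpha_i,\alpha_i)\in\{1,2,3\}$. Fix $q$ with $0<|q|<1$ together with a logarithm, and put $q_i=q^{1/t_i}$.

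The quantum affine algebra $U$ has generators $E_i,F_i,K_i^{\pm1}$, with
$$\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,$$
$$S(E_i)=-K_i^{-1}E_i,\qquad S(F_i)=-F_iK_i.$$
The $E_i$ generate $U^+$ and the $F_i$ generate $U^-$.

Weights have the form $\gamma=\bar\gamma+k\Lambda_0+n\delta$, where $\bar\gamma$ is a real weight of $\mathfrak g$, the level $k$ is real, and $n\in\mathbb Z$. On a vector of weight $\gamma$, the element $K_\beta$ acts by $q^{(\beta,\gamma)}$. From now on $k>0$ is fixed, and
$$p=q^{2(k+h)},\qquad \chi(\gamma)=q^{(\gamma,\gamma+2\rho)},\qquad \mathbb A=\{c\in\mathbb C:\ |p|<|c|\le1\}.$$
Thus $\chi(\gamma+\delta)=p\chi(\gamma)$ at level $k$.

Let $\mathcal O_k$ be the category of weight modules of level $k$ with finite dimensional weight spaces and with weights in a finite union of cones $\gamma-Q_+$. Its simple objects are denoted $L(\gamma)$. We use the standard theory of [Lu], which applies because $q$ is not a root of unity. In particular, integrable modules in $\mathcal O_k$ are semisimple and obey the Weyl–Kac formula.

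The universal $R$-matrix is $\mathcal R=\Theta q^{-\mathsf t}$. Here $q^{-\mathsf t}$ acts on vectors of weights $\gamma,\gamma'$ by $q^{-(\gamma,\gamma')}$, and $\Theta=\sum_{\beta\in Q_+}\Theta_\beta$ with $\Theta_0=1$ and $\Theta_\beta=\sum f\otimes e\in U^-_{-\beta}\otimes U^+_\beta$. Let $\bar\Delta(E_i),\bar\Delta(F_i)$ be obtained from $\Delta(E_i),\Delta(F_i)$ by inverting $K_i$. Then
$$\Delta(u)\Theta=\Theta\bar\Delta(u)\qquad(u=E_i,F_i),\tag{1.1}$$
$$(\Delta\otimes1)\Theta=\Theta^{23}\sum_\beta(1\otimes K_\beta^{-1}\otimes1)\Theta_\beta^{13},\qquad(1\otimes\Delta)\Theta=\Theta^{12}\sum_\beta(1\otimes K_\beta\otimes1)\Theta_\beta^{13},\tag{1.2}$$
$$(S\otimes S)\Theta_\beta=(1\otimes K_\beta^{-1})\Theta_\beta(K_\beta\otimes1),\qquad(1\otimes S)\mathcal R=\mathcal R^{-1}.\tag{1.3}$$

Put $Z_\beta(u)=\sum S(f)ue$ and $\Omega_\beta=Z_\beta(1)$. Let $\Xi$ act on vectors of weight $\gamma$ by $\chi(\gamma)$. The quantum Casimir element is $C=\sum_\beta\Omega_\beta\Xi$. Applying $a\otimes b\mapsto S(a)b$ to (1.1) gives
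$$\begin{aligned}K_i^{-1}E_i\Omega_\beta-K_i\Omega_{\beta-\alpha_i}E_i&=Z_\beta(K_i^{-1}E_i)-Z_{\beta-\alpha_i}(K_i^{-1}E_i),\\ \Omega_\beta F_i-F_iK_i\Omega_{\beta-\alpha_i}K_i&=Z_\beta(F_i)-Z_{\beta-\alpha_i}(F_i).\end{aligned}\tag{1.4}$$
When summed over $\beta$ the right sides telescope, and the resulting identities say that $C$ commutes with $E_i$ and $F_i$. If $U^+$ acts locally nilpotently, all the sums are finite on each vector. Then $C$ acts by $\chi(\gamma)$ on a singular vector of weight $\gamma$, and $C\equiv\Xi$ modulo the images of the $F_i$.

Finite dimensional modules $V$ are of type 1, graded by weights of $\mathfrak g$. The module $V(a)$ is obtained by replacing $E_0,F_0$ with $aE_0,a^{-1}F_0$. The same rule with a variable $z$ of weight $\delta$ defines $V_z=V[z,z^{-1}]$. The duals formed with $S$ and $S^{-1}$ are $V^*$ and ${}^*V$. The canonical maps $\mathbb C\to V\otimes V^*$ and $V\otimes{}^*V\to\mathbb C$ are $U$-linear.

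For $L\in\mathcal O_k$ put
$$(L\otimes V_z)^\wedge=\bigoplus_\gamma\prod_n(L\otimes z^nV)_\gamma,\qquad \hat L=\bigoplus_{\bar\gamma}\prod_nL_{\bar\gamma+k\Lambda_0+n\delta},$$
and define $(V_z\otimes L)^\wedge$ in the same way. The power of $z$ is determined by the weights. Hence, for a weight module $N$ of level $k$, setting $z=1$ identifies weight preserving maps $N\to(L\otimes V_z)^\wedge$ with maps $N\to\hat L\otimes V$ that preserve $\mathfrak g$-weights. Likewise, weight preserving maps $N\otimes V_z\to L$ are the families of homogeneous components of such maps $N\otimes V\to\hat L$. These correspondences respect linearity over $U$ and $U^\pm$.

An *intertwiner* is a weight preserving $U$-linear map. The flip followed by $\mathcal R$ gives invertible intertwiners
$$b_1:L\otimes V_z\to V_z\otimes L,\qquad b_2:(V_z\otimes L)^\wedge\to(L\otimes V_z)^\wedge,\qquad b_iz=q^{-k}zb_i.\tag{1.5}$$
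In $b_1$ the factor $\Theta$ raises the weights of $L$, and in $b_2$ it lowers them. So each component of $b_2^{\pm1}y$ depends on finitely many components of $y$.

**Definition 1.1.** The universal Casimir operator is $\mathfrak L(z)=b_2^{-1}b_1^{-1}:V_z\otimes L\to(V_z\otimes L)^\wedge$.

Up to the normalization of the spectral parameter, this is the operator $\mathfrak L(z)$ of [D1, (1.12b)]. Its two factors are the $L$-operators.

Let $\mathcal F\in\mathcal O_k$. As in [D1], we use the letter $\Psi$ for intertwiners
$$\Psi^*:L\otimes V_z\to\mathcal F,\qquad\Psi:\mathcal F\to(L\otimes V_z)^\wedge.$$
The intertwiners with $V_z$ on the left are exactly the maps
$$\Phi^*=\Psi^*b_1^{-1},\qquad\Phi=b_2^{-1}\Psi.\tag{1.6}$$
The usual product of generating series with spectral parameters $z$ and $xz$ is
$$\Psi(z)\Psi^*(xz)=\sum_{j\in\mathbb Z}x^j\,z^j\,\Psi\Psi^*z^{-j},\tag{1.7}$$
and likewise with $\Phi$ or $\Phi^*$. Convergence of a series of operators always means absolute convergence of every matrix coefficient.

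## 2. The R-matrix and the q-KZ Equation

Let $V_i(a)$ be the fundamental module with Drinfeld polynomial $1-au$ at the node $i$, in the conventions of [FM].

**Definition 2.1.** A module $V$ has *parameters in* $[a_-,a_+]$ if it is a subquotient of a tensor product of modules $V_i(a)$ with $a_-\le|a|\le a_+$. It has *width at most* $w$ if one can take $a_-/a_+=|q|^w$.

A simple module is a subquotient of the product of the fundamental modules given by the linear factors of its Drinfeld polynomials. So its width is bounded in terms of these polynomials.

We need two results of Frenkel and Mukhin [FM, Section 6], stated in our normalization of $q$:

- $V_i(a)\otimes V_j(b)$ is irreducible unless $|q|^h\le|b/a|\le|q|^{-h}$.
- $V_j(b)^*\cong V_{\bar j}(q^{-h}b)$, for an involution $j\mapsto\bar j$ of the nodes.

For finite dimensional $V',W$ put $\Theta_{V',W}(y)=\sum_\beta y^{\deg\beta}\Theta_\beta|_{V'\otimes W}$. This is an invertible power series in $y$. It converges near $0$ by [KS]; see also [EM]. We need a bound for the radius, which we get from the familiar crossing symmetry argument.

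**Proposition 2.1.** *If $V'$ has parameters in $[a_-,a_+]$ and $W$ has parameters in $[b_-,b_+]$, then $\Theta_{V',W}(y)^{\pm1}$ converge for $|y|<|q|^ha_-/b_+$.*

**Proof.** On finite dimensional modules, the sums over $\beta$ in (1.2) are conjugate to $\Theta^{13}$ by constant diagonal matrices. Convergence also passes to subquotients. So it suffices to show that $R_{ij}(y)^{\pm1}$ converge in the disc $\mathbb D=\{|y|<|q|^h\}$, where $R_{ij}(y)$ is the matrix of $\mathcal R$ on $V_i(1)\otimes V_j(y)$.

For $0\ne y\in\mathbb D$ this tensor product and its opposite are irreducible. Hence the linear equations for an intertwiner between them have a one dimensional solution space over $\mathbb C((y))$. Therefore $R_{ij}=f_{ij}\bar R_{ij}$, where $f_{ij}\in\mathbb C[[y]]^\times$, and $\bar R_{ij}$ is rational and fixes the product of the highest weight vectors.

The matrix $\bar R_{ij}$ is regular and invertible at $0$. At a pole in $\mathbb D$, its leading coefficient would give a nonzero map of irreducible modules killing the highest weight vector. So $\bar R_{ij}$ is regular in $\mathbb D$, and it is invertible there by irreducibility.

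By (1.3) and the formula for $V_j(b)^*$, the matrix $R_{i\bar j}(y)$ is a constant conjugate of the partial transpose of $R_{ij}(q^hy)^{-1}$. Thus $g_{ij}(y)=f_{i\bar j}(y)f_{ij}(q^hy)$ is the proportionality factor between two matrices that are holomorphic and nowhere zero in $\mathbb D$. So it has no zeros or poles there. The same is then true of
$$g(y)=\frac{g_{i\bar j}(y)}{g_{ij}(q^hy)}=\frac{f_{ij}(y)}{f_{ij}(q^{2h}y)}.$$
Since $g(0)=1$, it is also true of $f_{ij}(y)=f_{ij}(0)\prod_{n\ge0}g(q^{2hn}y)$. $\square$

For $V$ of width at most $w$, the radii for the pairs $(V,V^*)$, $(V^*,V^*)$ and $(V^*,V)$ are at least $|q|^{2h+w}$, $|q|^{h+w}$ and $|q|^w$. This gives the following.

**Corollary 2.1.** *If $V$ has width less than $2k$, there is $r>1$ such that $\Theta_{V,V^*}^{\pm1}$, $\Theta_{V^*,V^*}^{\pm1}$ and $\Theta_{V^*,V}^{\pm1}$ converge absolutely for $|y|\le r|p|$.*

We next compute the effect of $C$ on matrix coefficients. This is the derivation of the q-KZ equation of [FR] from the Casimir element; compare [KS] and [ABRR].

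Let $N$ and $N'$ be finite dimensional weight modules of level $k$ over $U^+$ and $U^-$ respectively. Let $V,V'$ be finite dimensional $U$-modules, and put $\mathcal W=\operatorname{Hom}(N\otimes V,N'\otimes V')$. For $A\in\mathcal W$ and $\Theta_\beta=\sum f\otimes e$ define
$$T_\beta(x)A=\sum S(f)\,A\,e\,\Xi.$$
Here $e$ acts on $N\otimes V(x)$, $S(f)$ acts on $N'\otimes V'$, and $\Xi$ acts on $N\otimes z^0V$. Write $T_\beta(x)=\sum_jT_{\beta,j}x^j$ and $T(x)=\sum_\beta T_\beta(x)=\sum_{j\ge0}T_jx^j$.

**Proposition 2.2.** *There are constant invertible diagonal matrices $D_1,D_2$, and a matrix $\Gamma(x)$ with $\Gamma(x)^{\pm1}$ polynomial, such that*
$$T(x)=D_1\,\Theta_{V',V^*}(px)\,\Gamma(x)\,D_2.\tag{2.1}$$
*If $\Theta_{V',V^*}(y)^{\pm1}$ converge absolutely for $|y|\le r|p|$, then $\sum_{\beta,j}\|T_{\beta,j}\|r^j<\infty$, and $T(x)^{-1}$ converges absolutely for $|x|\le r$.*

**Proof.** Identify $\mathcal W$ with $(N'\otimes V')\otimes(V^*(x)\otimes N^*)$. Right multiplication by $e$ becomes $1\otimes S^{-1}(e)$, and $S^{-1}(e)=q^{2(\rho,\beta)}S(e)$. If $A$ maps weight $\gamma$ to weight $\gamma'$, then (1.3) gives
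$$\sum S(f)Ae=q^{(\beta,\gamma+\gamma'+2\rho)-(\beta,\beta)}\,\Theta_\beta A=p^{\deg\beta}D_2^{-1}\Theta_\beta D_2A,$$
where $D_2$ multiplies such an $A$ by $q^{(\bar\gamma+\bar\rho,\bar\gamma'+\bar\rho)}$. Let $D_1$ be $D_2^{-1}$ followed by right multiplication by $\Xi$.

By (1.2), $\Theta$ acts on the fourfold tensor product as $\Theta^{23}$ times two further factors. In the first of these $U^+$ acts on $N^*$, and in the second $U^-$ acts on $N'$. Both are therefore finite sums and unipotent. Inserting $p^{\deg\beta}$ gives (2.1).

Different $\beta$ of the same degree contribute to different entries of $\Theta_{V',V^*}$. So absolute convergence in $y$ implies absolute convergence over $\beta$, and the last assertion follows. $\square$

For a weight preserving map $Y:N\otimes V_z\to N'\otimes V'_z$, let $Y_n\in\mathcal W$ be the restriction of $Yz^n$ to $N\otimes V$, followed by setting $z=1$. On sequences in $\mathcal W$ define
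$$(\mathcal CA)_n=p^n\sum_{j\ge0}T_jA_{n+j}.\tag{2.2}$$

Let $\mathcal K$ be a weight module over $U$. Let $\alpha:N\otimes V_z\to\mathcal K$ be $U^+$-linear and $\alpha':\mathcal K\to N'\otimes V'_z$ be $U^-$-linear, both weight preserving. Moving $e\,\Xi$ through $\alpha$ and $S(f)$ through $\alpha'$, we get
$$(\alpha'\,\Omega_\beta\Xi\,\alpha)_n=p^n\sum_jT_{\beta,j}(\alpha'\alpha)_{n+j}.\tag{2.3}$$
Thus inserting $C$ amounts to applying $\mathcal C$.

If $A_n=0$ for large $n$, put $A(x)=\sum_nA_nx^{-n}\in\mathcal W((x))$. Then (2.2) becomes the q-KZ equation
$$(\mathcal CA)(px)=T(x)A(x).\tag{2.4}$$

**Lemma 2.1.** *Let $\mathcal E$ be a finite dimensional normed space, $c\in\operatorname{End}\mathcal E$, and $v\mapsto A_v(x)\in\mathcal W((x))$ a linear map with $A_{cv}(px)=T(x)A_v(x)$. Let $a_n$ be the norm of its coefficient of $x^n$. Write $T(x)^{-1}=\sum B_jx^j$, and suppose that $\kappa=\|c\|\sum\|B_j\|r^j$ is finite. If $\kappa|p|^{n_1}\le1/2$, then*
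$$\sum_na_nr^n\le2\kappa\sum_{n<n_1}|p|^na_nr^n<\infty.$$

**Proof.** The equation gives $a_n\le\|c\|\sum_j\|B_j\|\,|p|^{n-j}a_{n-j}$. Hence every partial sum $s=\sum_{n\le n'}a_nr^n$ satisfies
$$s\le\kappa\sum_{n\le n'}|p|^na_nr^n\le\kappa\sum_{n<n_1}|p|^na_nr^n+s/2.\qquad\square$$

In particular, the lemma applies to $(\alpha'\alpha)(x)$ when $\mathcal K\in\mathcal O_k$ and $C$ is a scalar on $\mathcal K$.

## 3. Quantum Spinor Construction in Category $\mathcal O$

In Sections 3 and 4, $V$ has width less than $2k$ and $r$ is as in Corollary 2.1. Let $L\in\mathcal O_k$, $M=L\otimes V_z$ and $\hat M=(L\otimes V_z)^\wedge$.

A *window* consists of a finite dimensional graded $U^+$-submodule $N$ of $L$ and a finite dimensional graded $U^-$-quotient $N'$ of $L$. A weight preserving map $X:M\to\hat M$ gives a map $N\otimes V_z\to N'\otimes V_z$, and so a sequence $(X_n)$, in each window. Any finite set of matrix coefficients of $X$ is contained in one window.

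**Definition 3.1.** An intertwiner $X:M\to\hat M$ is *tempered* if $\|X_n\|=O(r^n)$ as $n\to+\infty$ in every window.

The inclusion $I:M\to\hat M$ is tempered, because its sequences are constant.

**Proposition 3.1.** *If $X$ is a tempered intertwiner, then $CX=\sum_\beta\Omega_\beta\Xi X$ converges and is a tempered intertwiner. Its sequences are obtained from those of $X$ by applying $\mathcal C$.*

**Proof.** Convergence, the formula and the growth bound follow from Proposition 2.2 and from (2.3) with $\mathcal K=\hat M$.

For $u=K_i^{-1}E_i$ or $u=F_i$ we have $Z_\beta(u)X=\sum S(f)(Xu)e$, and the sequences of $Xu$ are again $O(r^n)$. So $\sum_\beta Z_\beta(u)X$ converges by the same estimate. We may therefore compose (1.4) with $X$ and sum over $\beta$. The right sides cancel, and $CX$ commutes with $E_i$ and $F_i$. $\square$

Fix a window and $n_0\in\mathbb Z$. Let $\mathcal B_{n_0}$ be the Banach space of sequences $(A_n)_{n\ge n_0}$ in $\mathcal W$ with finite norm $\sup r^{-n}\|A_n\|$. The part of $\mathcal CA$ with $n\ge n_1$ has norm at most $|p|^{n_1}\|A\|\sum\|T_j\|r^j$. So $\mathcal C$ is a compact operator.

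The sequences vanishing for $n\ge n_1$ form a finite dimensional invariant subspace, and the norm of $\mathcal C$ on the quotient tends to $0$ as $n_1$ grows. On the subspace $\mathcal C$ is triangular, because the terms with $\beta\ne0$ raise the weight of the argument. Consequently the nonzero spectrum of $\mathcal C$ consists of the numbers
$$\chi(\gamma),\qquad\gamma\text{ a weight of }N\otimes z^nV,\quad n\ge n_0.\tag{3.1}$$

Let $\Pi^{(j)}$ be the Riesz projection onto the finitely many eigenvalues in $p^j\mathbb A$, and put $\Pi=\Pi^{(0)}$. These projections commute with passing to a smaller window or a larger $n_0$, because $\mathcal C$ does. Hence the sequences $\Pi I$ are compatible, and they define a weight preserving map
$$P:M\to\hat M.$$

**Proposition 3.2.** *The map $P$ is an intertwiner, natural in $L$. On $\mathcal F=P(M)$ the algebra $U^+$ acts locally nilpotently, and $C$ acts locally finitely with eigenvalues in $\mathbb A$. If $L$ is finitely generated, then $\mathcal F$ is a finitely generated module in $\mathcal O_k$.*

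**Proof.** By Runge's theorem, $\Pi$ is a norm limit of polynomials in $\mathcal C$. One sequence of polynomials serves for any finite number of windows, even of different modules. By Proposition 3.1, polynomials in $C$ applied to $I$ are intertwiners, and they are natural in $L$. Each relation expressing these two properties involves finitely many matrix coefficients, so it holds for $P$.

By (3.1), $\Pi$ vanishes on $\mathcal B_{n_0}$ once $n_0$ exceeds a bound that depends on $N$ but not on $N'$. So $P(N\otimes z^nV)=0$ for large $n$. Thus each $P(N\otimes z^nV[z])$ is a finite dimensional $U^+$-module, and every vector of $\mathcal F$ lies in a submodule belonging to $\mathcal O_k$.

For $n_0\ll0$, lowering $n_0$ only adds eigenvalues of modulus greater than $1$. Hence in each window there is a polynomial $g$, with roots in $\mathbb A$, such that
$$g(\mathcal C)\,(P_n)_{n\in\mathbb Z}=0.\tag{3.2}$$
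For $y\in P(N\otimes V_z)$, the finite dimensional space $\mathbb C[C]y$ injects into $N'\otimes V_z$ when $N'$ is large. Then (3.2) gives $g(C)y=0$.

Finally, suppose that $N$ generates $L$, so that $M=U^-(N\otimes V_z)$. Then $\mathcal F$ is the union of the finitely generated submodules $\mathcal F^n=U^-P(N\otimes z^nV[z])$. If $\mathcal F^n/\mathcal F^{n+1}\ne0$, it has a singular vector whose weight $\gamma$ occurs in $N\otimes z^nV$, and so $\chi(\gamma)\in\mathbb A$. This is impossible for $n\ll0$. Therefore $\mathcal F=\mathcal F^n$ for some $n$. $\square$

**Proposition 3.3.** *The series $X(x)=\sum_jx^jz^jPz^{-j}$ converges for $0<|x|\le r$, and $X(1)=I$.*

**Proof.** Fix a window. The sequence of $z^jPz^{-j}$ is $(P_{n-j})$, so $X(x)_n=x^nP(x)$, where $P(x)=\sum P_nx^{-n}$. By (3.2), the sequence $(P_n)$ lies in a finite dimensional $\mathcal C$-stable space of sequences that vanish for large $n$. Equation (2.4) and Lemma 2.1 give $\sum_n\|P_n\|r^{-n}<\infty$. This proves convergence.

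The shift $(A_n)\mapsto(A_{n-j})$ multiplies the eigenvalues of $\mathcal C$ by $p^j$, by (2.2), and it fixes $I$. Hence $\Pi^{(j)}I=(P_{n-j})$. In $\mathcal B_0$ this sequence vanishes for $j\ll0$ and has norm $O(r^{-j})$. So
$$B=I-\sum_j\Pi^{(j)}I$$
is a well defined element of $\mathcal B_0$. It is the sequence of $I-X(1)$, and it is constant.

Every $\Pi^{(j)}$ kills $B$, and the annuli $p^j\mathbb A$ cover $\mathbb C^\times$. The spectral radius formula therefore gives
$$\|\mathcal C^mB\|^{1/m}\to0.\tag{3.3}$$
On the other hand, $\mathcal C$ sends a geometric sequence $(x^nA)$ to $((px)^nT(x)A)$. Hence
$$(\mathcal C^mB)_0=T(p^{m-1})\cdots T(p)\,T(1)\,B_0.$$
By Proposition 2.2, $T(x)^{-1}$ is bounded on $|x|\le1$. So $\|\mathcal C^mB\|\ge\varepsilon^m\|B_0\|$ for some $\varepsilon>0$. Together with (3.3), this forces $B_0=0$. $\square$

Let $\Psi^*:M\to\mathcal F$ be the map $P$, let $\Psi:\mathcal F\to\hat M$ be the inclusion, and define $\Phi,\Phi^*$ by (1.6).

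**Theorem 3.1.** *Let $\mathfrak g$ be any simple Lie algebra, $0<|q|<1$ and $k>0$. Let $V$ have width less than $2k$, and let $L\in\mathcal O_k$ be finitely generated. Then $\mathcal F$ is a finitely generated module in $\mathcal O_k$, integrable if $L$ is, and*
$$\mathfrak L(z)=\Phi(z)\,\Phi^*(q^{2k}z).$$
*Moreover,*
$$\Psi(z)\Psi^*(z)=I,\qquad b_2^{-1}=\Phi(z)\Psi^*(q^kz),\qquad b_1^{-1}=\Psi(z)\Phi^*(q^kz).\tag{3.4}$$
*All four products converge.*

**Proof.** The assertions about $\mathcal F$ follow from Proposition 3.2, since $\mathcal F$ is a quotient of $M$. The first identity in (3.4) is Proposition 3.3.

Compose this identity with $b_2^{-1}$ on the left, with $b_1^{-1}$ on the right, or with both. Each new matrix coefficient is a finite combination of old ones, so convergence is preserved. By (1.5), $b_2^{-1}z^j=q^{kj}z^jb_2^{-1}$ and $z^{-j}b_1^{-1}=q^{kj}b_1^{-1}z^{-j}$. Comparison with (1.7) gives the other three formulas. $\square$

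## 4. Integrable Modules and Fusion Rules

Now let $k$ be a positive integer. Let $\mathsf P_k$ be the set of dominant integral weights $\mu$ of level $k$ with $\chi(\mu)\in\mathbb A$. It contains one weight from each class modulo $\mathbb Z\delta$. For $\lambda,\mu\in\mathsf P_k$ put
$$\mathsf N_\lambda^\mu(V)=\sum_{\sigma}\operatorname{sgn}(\sigma)\dim V_{\overline{\mu+\rho-\sigma(\lambda+\rho)}},\tag{4.1}$$
where $\sigma$ runs over the affine Weyl group. Let $[V]$ be the image of the $\mathfrak g$-character of $V$ in the level $k$ fusion ring. The Kac–Walton formula [Ka], [W] says that $[V]\cdot[\lambda]=\sum_\mu\mathsf N_\lambda^\mu(V)[\mu]$.

Fix $\mu\in\mathsf P_k$ and put
$$H_\mu(L)=\Big(M\Big/\sum_iF_iM\Big)_\mu.$$
Let $\mathcal F^{(\mu)}$ be the generalized eigenspace of $C$ in $\mathcal F$ with eigenvalue $\chi(\mu)$, and let $P^{(\mu)}$ be the corresponding component of $P$.

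We regard $\phi\in H_\mu(L)^*$ as a functional on $M$ that vanishes on the other weight spaces. For $y=\sum_ly_l\in\hat M$ with $y_l\in L\otimes z^lV$, put $\hat\phi(y)=\sum_l\phi(y_l)$.

**Proposition 4.1.** *Suppose that $C$ is a scalar on $L\in\mathcal O_k$, and let $\phi\in H_\mu(L)^*$.*

*(a) If $y\in\hat M$ is a weight vector with $\dim U^+y<\infty$, then $\hat\phi(y)$ converges absolutely and $\hat\phi(F_iy)=0$.*

*(b) For $m\in M_\mu$ we have $\phi(m)=\hat\phi(P^{(\mu)}m)$.*

**Proof.** Define $\bar\phi(u\otimes v)=\sum_n\phi(u\otimes z^nv)$ on $L\otimes V$. This is a $U^-$-linear map to the one dimensional module $\mathbb C_\mu$. By duality it gives a $U^-$-linear map $\alpha':L\to\mathbb C_\mu\otimes(V^*)_z$.

(a) Let $N=U^+y$. Setting $z=1$ in the inclusion $N\to\hat M$ and contracting with ${}^*V$ gives a map $N\otimes{}^*V\to\hat L$. Its homogeneous components form a $U^+$-linear map $\alpha:N\otimes({}^*V)_z\to L$.

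Write $y_l=\sum_ay_l^a\otimes z^lv_a$ in a weight basis of $V$. The numbers $\bar\phi(y_l^a\otimes v_b)$ are entries of $(\alpha'\alpha)_{-l}$. The $R$-matrix in (2.1) is here $\Theta_{V^*,V}$. So Corollary 2.1 and Lemma 2.1, with $\mathcal K=L$, give
$$\sum_l|\bar\phi(y_l^a\otimes v_b)|\,r^l<\infty\qquad\text{for all }a,b.\tag{4.2}$$
This proves convergence.

Next, $\phi((F_i\otimes K_i^{-1})y_l)=-\phi((1\otimes F_i)y_l)$, and the right side is absolutely summable by (4.2). Regrouping by powers of $z$ gives $\hat\phi(F_iy)=0$.

(b) Let $|x|=1$. The intertwiner $X(x)$ of Proposition 3.3 satisfies $X(x)z=xzX(x)$. Setting $z=1$ in its target therefore gives a $U$-linear map $L\otimes V(x)\to\hat L\otimes V$. Choose a finite dimensional $U^+$-submodule $N\subset L$ with $m\in N\otimes V_z$. As in (a), we obtain
$$\alpha_x:N\otimes\big(V(x)\otimes{}^*V\big)_z\to L.$$

By (1.2), the $R$-matrix in (2.1) is now the product of $\Theta_{V^*,V}(y)$ and a constant conjugate of $\Theta_{V^*,V^*}(xy)$. The matrices $\Gamma^{\pm1}$ depend polynomially on $x$. So the constant $\kappa$ in Lemma 2.1 is bounded on $|x|=1$. The finitely many coefficients on the right side of that lemma are continuous in $x$.

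Hence (4.2) holds for the vector $X(x)m$, with a bound independent of $x$. It follows that the series $g(x)=\hat\phi(X(x)m)$ converges uniformly on the circle. Thus $g$ is continuous, and its Fourier coefficients are
$$g_j=\hat\phi(z^jPz^{-j}m).$$

By (a), $\hat\phi\circ C=\chi(\mu)\hat\phi$ on the module $z^j\mathcal F$. The eigenvalues of $C$ on this module lie in $p^j\mathbb A$. So $g_j=0$ for $j\ne0$, and $g_0=\hat\phi(P^{(\mu)}m)$. Therefore $g$ is constant, and $g_0=g(1)=\phi(m)$ by Proposition 3.3. $\square$

**Proposition 4.2.** *On the modules in $\mathcal O_k$ on which $C$ is a given scalar, $P^{(\mu)}$ induces an isomorphism $H_\mu(L)\cong\mathcal F^{(\mu)}_\mu$, and the functor $H_\mu$ is exact.*

**Proof.** For $0\ne\beta\in Q_+$ we have $2(\mu+\rho,\beta)+(\beta,\beta)>0$, so $\chi(\mu+\beta)\ne\chi(\mu)$. Thus $\mathcal F^{(\mu)}$ has no singular vector of weight greater than $\mu$. As $U^+$ acts locally nilpotently, it has no weight greater than $\mu$ at all.

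Hence $P^{(\mu)}$ kills $(\sum F_iM)_\mu$. By Proposition 4.1(b), this subspace is the whole kernel of $P^{(\mu)}$ on $M_\mu$. This proves the isomorphism.

The functor $H_\mu$ is right exact by its definition. The functor $L\mapsto\mathcal F^{(\mu)}\subset\hat M$ preserves injections, because $P$ is natural. $\square$

The next step is the usual character argument for translation functors.

**Proposition 4.3.** *For $\lambda\in\mathsf P_k$ we have $\dim H_\mu(L(\lambda))=\mathsf N_\lambda^\mu(V)$.*

**Proof.** Let $\Sigma$ be the set of weights $\gamma$ of level $k$ such that $\chi(\gamma)=\chi(\lambda)$ and $\bar\mu-\bar\gamma$ is a weight of $V$. It is finite, because $\chi(\gamma+\delta)=p\chi(\gamma)$.

Let $C=\chi(\lambda)$ on $L\in\mathcal O_k$, and let $L^0$ be a graded complement of $\sum F_iL$. The weights of $L^0$ satisfy $\chi(\gamma)=\chi(\lambda)$, and $M=U^-(L^0\otimes V_z)$. So $H_\mu(L)$ is finite dimensional, and it vanishes unless $L^0$ has a weight in $\Sigma$.

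As in [Ka, Lemma 9.6], $L$ has a finite filtration in which each factor is simple or has no weight in $\Sigma$. Proposition 4.2 gives
$$\dim H_\mu(L)=\sum_{\gamma\in\Sigma}[L:L(\gamma)]\,\dim H_\mu(L(\gamma)).$$

By the Weyl–Kac formula, $\dim H_\mu(L(\lambda))$ is therefore the alternating sum of the same dimensions for the Verma modules with highest weights $\sigma(\lambda+\rho)-\rho$. If $L$ is the Verma module with highest weight vector $v_\gamma$, then $M$ is free over $U^-$ on $v_\gamma\otimes V_z$. In that case $\dim H_\mu(L)=\dim V_{\bar\mu-\bar\gamma}$, and we obtain (4.1). $\square$

**Theorem 4.1.** *Let $V$ have width less than $2k$, and let $\lambda\in\mathsf P_k$. For each $\mu\in\mathsf P_k$, the spaces of intertwiners*
$$L(\mu)\to(L(\lambda)\otimes V_z)^\wedge\qquad\text{and}\qquad L(\lambda)\otimes V_z\to L(\mu)$$
*both have dimension $\mathsf N_\lambda^\mu(V)$. Choose bases $\Psi_a^\mu$ and $\Psi_a^{*\mu}$ of these spaces, and define $\Phi^\mu_a,\Phi^{*\mu}_a$ by (1.6). The Gram matrix*
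$$(G_\mu)_{ab}=\sum_l\big\langle v_\mu^*,\ \Psi_a^{*\mu}\big((\Psi_b^\mu v_\mu)_l\big)\big\rangle$$
*converges absolutely and is invertible. On $V_z\otimes L(\lambda)$ we have*
$$\mathfrak L(z)=\sum_{\mu\in\mathsf P_k}\sum_{a,b}(G_\mu^{-1})_{ab}\,\Phi_a^\mu(z)\,\Phi_b^{*\mu}(q^{2k}z),\tag{4.3}$$
*and each product converges. The identities (3.4) hold with the same coefficients.*

Here $v_\mu$ is a highest weight vector and $v_\mu^*$ is the dual functional.

**Proof.** Take $L=L(\lambda)$. By Proposition 3.2, $\mathcal F$ is a finite direct sum of modules $L(\mu)$ with $\mu\in\mathsf P_k$. Its singular vectors of weight $\mu$ form the space $\mathcal F^{(\mu)}_\mu$. So $L(\mu)$ has multiplicity $\mathsf N_\lambda^\mu(V)$ in $\mathcal F$, by Propositions 4.2 and 4.3.

This gives at least $\mathsf N_\lambda^\mu(V)$ independent intertwiners $M\to L(\mu)$. There are no more, since $\Psi^*\mapsto v_\mu^*\Psi^*$ embeds their space in $H_\mu(L)^*$.

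By duality, intertwiners $L(\mu)\to\hat M$ correspond to intertwiners $L(\mu)\otimes({}^*V)_z\to L(\lambda)$. The module ${}^*V$ also has width less than $2k$, so their space has dimension $\mathsf N_\mu^\lambda({}^*V)$. This equals $\mathsf N_\lambda^\mu(V)$, by (4.1) and the Weyl invariance of the character of $V$.

We can now write $P=\sum_\mu\sum_{a,b}c_{ab}^\mu\Psi_a^\mu\Psi_b^{*\mu}$ with square matrices $c^\mu$. Put $\phi_b=v_\mu^*\Psi_b^{*\mu}$. For $m\in M_\mu$,
$$P^{(\mu)}m=\sum_{a,b}c_{ab}^\mu\,\phi_b(m)\,\Psi_a^\mu v_\mu.$$
Apply $\hat\phi_{a'}$. By Proposition 4.1, $G_\mu$ converges and $\phi_{a'}=\sum_b(G_\mu c^\mu)_{a'b}\,\phi_b$. Hence $G_\mu c^\mu=1$.

Each product $\Psi_a^\mu(z)\Psi_b^{*\mu}(z)$ converges by Lemma 2.1 with $\mathcal K=L(\mu)$. The remaining assertions follow as in Theorem 3.1. $\square$

For example, let $\mathfrak g=\mathfrak{sl}(n)$ and $V=\mathbb C^n$. Then $\mathsf N_\lambda^\mu(V)$ is $1$ if $\bar\mu-\bar\lambda$ is a weight of $V$, and $0$ otherwise. So (4.3) has at most $\min(n,k)$ terms. For $k=1$ it has one term, and we recover the formula of [D1, Theorem 4.1], now including $n=2$.

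## 5. Kirillov–Reshetikhin Modules

We keep $k$ a positive integer. For $1\le i\le\ell$, the Kirillov–Reshetikhin module $W_s^{(i)}(a)$ is the simple module with Drinfeld polynomial $\prod_{l=0}^{s-1}(1-aq_i^{2l}u)$ at the node $i$, and $1$ at the other nodes. For $s\ge1$ it has width at most $2(s-1)/t_i$.

Put $\lambda_j=t_j(\lambda,\alpha_j)$. For an arbitrary finite dimensional $V$ let
$$V^\lambda=\{v\in V:\ E_j^{\lambda_j+1}v=0\ \text{ for }0\le j\le\ell\}.$$
By [DJO], taking the coefficient of $v_\lambda$ in $\Psi v_\mu$ identifies the intertwiners $L(\mu)\to(L(\lambda)\otimes V_z)^\wedge$ with the weight space $V^\lambda_{\bar\mu-\bar\lambda}$.

**Theorem 5.1.** *Let $V=W_s^{(i)}(a)$ and $\lambda\in\mathsf P_k$. The operator $\mathfrak L(z)$ on $V_z\otimes L(\lambda)$ is a sum of products of two intertwiners through integrable modules if and only if $s\le t_ik$. In that case it is given by (4.3). If $s>t_ik$, then $V^\lambda=0$.*

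**Proof.** If $s\le t_ik$, the width is less than $2k$ and Theorem 4.1 applies. Since $\mathfrak L(z)\ne0$, it remains to show that $V^\lambda\ne0$ implies $s\le t_ik$.

Let $v\in V^\lambda$ be a nonzero weight vector. The images of $U$ and of its Borel subalgebra in $\operatorname{End}V$ coincide [KS, Proposition 4.1.3], so $U^+v=V$. The irreducible module $L^-$ with lowest weight $-\lambda$ is $U^+/\sum_jU^+E_j^{\lambda_j+1}$. So there is a $U^+$-linear surjection $L^-\to V$ that takes weight vectors to weight vectors.

By [B], the Drinfeld generators with index $i$ generate a copy of $U_{q_i}(\widehat{\mathfrak{sl}}(2))$. Its positive Chevalley generators are $E'_1=E_i$ and an element $E_0'\in U^+$ of weight $\delta-\alpha_i$. For this subalgebra $L^-$ is integrable of level $-t_ik$, and the negative part acts locally nilpotently. So $L^-$ is a direct sum of irreducible lowest weight modules. It is therefore generated over $E_0',E_1'$ by weight vectors $y$, each of which satisfies
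$$(E'_0)^{n_0+1}y=(E'_1)^{n_1+1}y=0\qquad\text{for some }n_0,n_1\ge0\text{ with }n_0+n_1=t_ik.\tag{5.1}$$

Let $\omega_i$ be the $i$-th fundamental weight of $\mathfrak g$. The space $V'=\bigoplus_jV_{s\omega_i-j\alpha_i}$ is a direct summand of $V$ for the subalgebra, and is generated by the highest weight vector. It is irreducible, because any highest weight vector in $V'$ is one in $V$. So $V'$ is the evaluation module of dimension $s+1$ [CP].

One of the vectors (5.1) has nonzero image in $V'$, say of weight $s\omega_i-j\alpha_i$. Neither $(E_1')^j$ nor $(E_0')^{s-j}$ kills this image. Hence $j\le n_1$ and $s-j\le n_0$, and so $s\le t_ik$. $\square$

The module $W^{(i)}_{t_ik+1}(a)$ has width at most $2k$. So the strict inequality in Theorems 3.1 and 4.1 cannot be relaxed.

The class $[W_s^{(i)}]$ in the fusion ring does not depend on $a$. The quantum dimension is the ring homomorphism given by evaluating characters at $\exp(2\pi\sqrt{-1}\,\bar\rho/(k+h))$. It is at least $1$ on each basis element $[\mu]$. Let $Q_s^{(i)}$ be the quantum dimension of $[W_s^{(i)}]$.

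**Theorem 5.2.** *Let $\mathfrak g$ be any simple Lie algebra and $k\ge1$. For $0\le s\le t_ik$, the class $[W_s^{(i)}]$ is a nonzero combination of the $[\mu]$ with nonnegative coefficients. The class $[W^{(i)}_{t_ik}]$ is a single basis element, and $[W^{(i)}_{t_ik+1}]=0$. Moreover,*
$$Q_s^{(i)}>0\quad(0\le s\le t_ik),\qquad Q^{(i)}_{t_ik}=1,\qquad Q^{(i)}_{t_ik+1}=0.$$

**Proof.** Take $\lambda=k\Lambda_0$, so that $\mathsf N(V)=\mathsf N_\lambda^\mu(V)$ is the coefficient of $[\mu]$ in $[V]$. For $s\le t_ik$, Theorem 4.1 shows that the coefficients of $[W^{(i)}_s]$ are dimensions. They are not all zero, by (4.3). This proves the first assertion, and shows that $Q_s^{(i)}\ge1$ in this range.

Put $m=t_ik$. We next show that the coefficients of $[W^{(i)}_{m+1}]$ are nonpositive. Let $n(V)=\dim V^\lambda_{\bar\mu-\bar\lambda}$. This function is subadditive on exact sequences, and it equals $\mathsf N(V)$ when $V$ has width less than $2k$.

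Consider $J(b)=W_m^{(i)}(1)\otimes V_i(b)$. The number $\mathsf N(J)=\mathsf N(J(b))$ is independent of $b$. For $|b|=1$ the width is less than $2k$, so $n(J(b))=\mathsf N(J)$. Now $n(J(b))$ is the dimension of the kernel of a matrix depending polynomially on $b$. Therefore
$$n(J(q^{2k}))\ge\mathsf N(J).\tag{5.2}$$

The module $J(q^{2k})$ contains $W^{(i)}_{m+1}(1)$ once as a composition factor. We claim that the other factors have width less than $2k$. We use $q$-characters. A monomial in the variables $Y_{j,q^e}^{\pm1}$ is *right negative* if it is not $1$ and the variables with the largest $e$ occur only with negative powers. Products of right negative monomials are right negative, and are not dominant. The $q$-character of $W_s^{(i)}(q^{e_0})$ involves only exponents $e\ge e_0$, and all its monomials except the highest are right negative [FM, Section 6], [H, Section 4].

The highest monomial of any other composition factor is a dominant product $m_1m_2$ of monomials of the two tensor factors, not both highest. If $m_2$ is not highest, then $m_1m_2$ is right negative, because $m_1$ is either right negative or involves only exponents $e<2k$. So $m_2=Y_{i,q^{2k}}$, and $m_1$ is right negative. Dominance forces the only negative factor of $m_1$ to be $Y_{i,q^{2k}}^{-1}$. Thus $m_1m_2$ involves only exponents $0\le e<2k$, which proves the claim.

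By Theorem 5.1, $n(W^{(i)}_{m+1})=0$. Subadditivity now gives
$$n(J(q^{2k}))\le\mathsf N(J)-\mathsf N(W^{(i)}_{m+1}).$$
With (5.2), this shows that $\mathsf N(W^{(i)}_{m+1})\le0$ for every $\mu$. In particular $Q^{(i)}_{m+1}\le0$.

Let $(a_{ij})$ be the Cartan matrix of $\mathfrak g$. By [N] and [H], the characters of the $W^{(i)}_s$, and hence their quantum dimensions, satisfy the $Q$-system
$$(Q_s^{(i)})^2=Q_{s-1}^{(i)}Q_{s+1}^{(i)}+\prod_{j:\,a_{ij}<0}\ \prod_{l=0}^{-a_{ij}-1}Q^{(j)}_{\lfloor(a_{ji}s-l)/a_{ij}\rfloor}.$$
At $s=t_ik$ this becomes
$$(Q_{t_ik}^{(i)})^2=Q_{t_ik-1}^{(i)}Q_{t_ik+1}^{(i)}+\prod_{j\ne i}(Q_{t_jk}^{(j)})^{-a_{ij}}.\tag{5.3}$$

The first term on the right is nonpositive. So $\sum_ja_{ij}\log Q^{(j)}_{t_jk}\le0$ for every $i$. The inverse Cartan matrix has positive entries, hence $Q^{(j)}_{t_jk}\le1$ for every $j$. Therefore $Q^{(j)}_{t_jk}=1$, and $[W^{(j)}_{t_jk}]$ is a single basis element.

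Now (5.3) gives $Q^{(i)}_{t_ik+1}=0$. A class with nonpositive coefficients and zero quantum dimension is zero. $\square$

## Discussion

By (3.4), each of the two $L$-operators is separately quadratic in intertwiners. This extends the formulas of [M] to all untwisted types and all positive levels, and avoids the factorization of $\mathfrak L(z)$ used in [D1]. In type $A$, the Gauss decomposition of [DF] then produces the Drinfeld currents. This gives the fermion-to-boson direction of the correspondence at every level.

Several questions are not settled here. We have an exact criterion for Kirillov–Reshetikhin modules, but not for an arbitrary simple module of width at least $2k$. Twisted algebras are not treated. We give no presentation of the algebra of intertwiners at higher level, in the manner of the quantum Clifford algebra of [D1]. Finally, Theorem 5.2 stops at $s=t_ik+1$. It does not address the further vanishing and the periodicity conjectured in [KNS] and [Le].
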